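# Scattering law and exact collisions of cowinding vortices in a polariton fluid

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cowinding vortices in a polariton fluid have been seen to approach and bounce back, a process so far described by fitted curves. Here we give an analytic theory and show that the near miss can become a true collision. We derive the short-range trajectory, the rotation rate and the pull–push potential in closed form. We then solve the coupled exciton–photon equations for a Laguerre–Gauss seed, in the limit of a close pair in a wide spot. At high power $P$ the pair contracts by a factor proportional to $P^{-1/2}$. At an infinite, asymptotically equally spaced sequence of critical powers, the two cores coincide exactly in a doubly charged vortex. No trap, immiscible core filling or added friction is needed. The collisions arise from interference between the field at the centre and the evanescent front of a converging ring caustic.

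## Introduction

Well-separated quantum vortices move like point particles, and two of equal charge orbit each other at a fixed distance $d$ with angular velocity proportional to $1/d^2$. This picture is rigorously established for the Gross–Pitaevskii (GP) equation [1], but it does not apply once the cores overlap.

Dominici *et al.* [2] entered that regime with a resonantly seeded polariton fluid. Their vortices approached and separated again, more closely and more rapidly at higher power. The angular velocity lay between the $1/d^2$ and $1/d^4$ laws, and the radial acceleration suggested an effective potential. The distance was fitted by a parabola minus a Lorentzian, and simulations reproduced the events qualitatively. The form of the potential, and whether the cores can actually meet, were left open.

Later work found other ways of bringing like charges together. Richaud *et al.* [3] obtained mergers in simulations by filling the cores with an immiscible species held in a trap. Solnyshkov *et al.* [4,5] showed that wavevector-dependent losses make polariton vortices spiral towards each other. Close-range states of a GP pair [6] and split pairs in autofocusing beams [7] have also been studied. Prescribed reconnections of vortex lines in three dimensions can be realized rigorously with specially constructed data [8]. We know of no proof that raising the power of a standard beam makes its two cowinding vortices collide.

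In this work we provide one, for the model of Ref. [2], together with the law obeyed near a collision. That law builds on known ideas: the squared vortex coordinate and right-angle scattering of field-theoretic vortices [9,10], and polynomial models of wave dislocations [11,12]. What we add there is the closed-form dynamics. Our main result is the nonlinear one, Theorem 2. It uses the thin-medium picture of self-phase modulation [13] and the uniform asymptotics of a fold caustic [14,15]. All proofs are in the Methods.

## Results

**A vortex pair in a polariton fluid.** The system has exciton and photon fields in two circular polarizations (see Methods). We measure lengths in units of the spot size $L$ and times in units of $mL^2/\hbar$, with $m$ the polariton mass. For large Rabi splitting the lower-polariton fields obey

$$
i\partial_t u_\pm=-\tfrac12\nabla^2u_\pm-\frac{i}{2\varepsilon}u_\pm+\frac{\kappa}{\varepsilon}\left(|u_\pm|^2+\eta|u_\mp|^2\right)u_\pm . \tag{1}
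$$

Here $\varepsilon$ is the lifetime and $\eta$ is the ratio of inter-spin to intra-spin interaction. The parameter $\kappa$ is the nonlinear phase accumulated in one lifetime, and is proportional to the pulse power.

As in the scattering experiment, we seed two vortices in $\sigma^+$ and a Gaussian in $\sigma^-$. With $z=x+iy$ and $s=|z|^2$,

$$
u_+(0)=(z^2-a^2)\,G(s),\qquad u_-(0)=\sqrt\mu\,G(s),\qquad G(s)=e^{-(1+iq)s/2}. \tag{2}
$$

The real number $q$ sets a radial phase gradient of either sign. We write $\gamma=-\eta\mu$. The population ratio $1/4$ and the value $\eta=-0.1$ of Ref. [2] correspond, for small $a$, to $\gamma=0.05$.

All fields remain even in $z$, so the vortices sit at $\pm\tfrac12 d\,e^{i\theta}$. The pair is described by the single complex number

$$
\zeta=\tfrac14d^2e^{2i\theta}.
$$

For $\kappa=0$, Eq. (1) gives $\zeta=a^2(1-qt+it)^2$, the familiar linear motion [16]. This never vanishes, so a collision requires the nonlinearity.

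**Scattering law.** The first result uses only smoothness and inversion symmetry. It therefore applies to the measured photon field for any Rabi splitting, loss or spin–orbit coupling, and also while the pump is on.

*Theorem 1.* Let $f(z,t,\kappa)$ be smooth and even in $z$, with

$$
f=f_0+c_2z^2+c_0|z|^2+c_{-2}\bar z^2+O(|z|^4).
$$

Suppose that at some time and power $f_0=0$ and $\partial_tf_0\neq0$, and that the quadratic part vanishes only at $z=0$ and has winding number 2. Then there are real numbers $t_0,h,v,b,b'$, smooth in $\kappa$ near that power, with $v>0$ and $b^2+b'^2<1$, such that in suitably rotated axes

$$
\tfrac14d^2(\cos2\theta+b)=h,\qquad \tfrac14d^2(\sin2\theta+b')=v\,(t-t_0). \tag{3}
$$

The impact parameter $h$ vanishes at the collision. For $h\ne0$, the true $\zeta/|h|$, as a function of $(t-t_0)/|h|$, differs from Eq. (3) by $O(h)$ on any bounded interval, and so do its first two derivatives.

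The vortices thus follow the two branches of a hyperbola. Put $\lambda=b\,\mathrm{sgn}\,h$. The closest distance $D$ and the total rotation $\Delta\theta$ along the hyperbola are

$$
D^2=\frac{4|h|}{1+\lambda},\qquad \Delta\theta=\frac\pi2\,\mathrm{sgn}\,h+\arcsin b . \tag{4}
$$

The rotation jumps by exactly $\pi$ when $h$ changes sign. Eliminating the constants gives a relation with no free parameter,

$$
\sin^2\frac{\Delta\theta}{2}=\left.\frac{d\,\dot\theta^{\,2}}{\ddot d}\right|_{\text{closest approach}} . \tag{5}
$$

The constant $b'$ measures the time asymmetry of the event. For a collision in Eq. (1) with $c_{-2}=0$, the dynamics forces $b'=0$ and $b=-v/2$. Whenever $b'=0$,

$$
\frac{d^2}{4}=\frac{\sqrt{h^2+(1-b^2)v^2(t-t_0)^2}-bh}{1-b^2},\qquad
|\dot\theta|=\frac{2vD^2}{d^2\left[(1-\lambda)d^2+\lambda D^2\right]} . \tag{6}
$$

The rotation is fastest at closest approach, as observed in Ref. [2]. The exponent $-\mathrm d\ln|\dot\theta|/\mathrm d\ln d$ runs from $4-2\lambda$ at $d=D$ to $4$ at $d\gg D$. For $0<\lambda<1$ it lies between 2 and 4, the range reported there. The excess over 2 was attributed in Ref. [2] to the decay of the density. Equation (6) shows that the geometry of overlapping cores is enough to produce it.

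**The effective potential.** For $b'=0$ the radial motion obeys $\tfrac12\dot d^{\,2}+\mathcal U(d)=0$, with

$$
\mathcal U(d)=-\frac{2v^2}{d^2}\,\frac{1-C^2}{(1+\lambda C)^2},\qquad C=(1+\lambda)\frac{D^2}{d^2}-\lambda . \tag{7}
$$

For weak anisotropy, $\lambda\to0$, this becomes a 2–6 potential,

$$
\mathcal U=2v^2\left(\frac{D^4}{d^6}-\frac1{d^2}\right),\qquad \ddot d=\frac{4v^2\,(3D^4-d^4)}{d^7}. \tag{8}
$$

The force pulls for $d>3^{1/4}D$ and pushes at shorter range. The pull is strongest at $d=7^{1/4}D$. The constants $v$ and $D$ are set by the surrounding field and change from one event to another. This supports the caution in Ref. [2] against reading $\mathcal U$ as a fixed pair potential.

**Nonlinear contraction and exact collisions.** We now show that power alone drives the seed (2) into collision. Let $\Omega$ and $\tilde\chi$ be the dimensionless Rabi splitting and spin–orbit coupling. A statement holds *in the wide-spot regime* if, for the powers considered, it holds for all small enough $a$, then all small enough $\varepsilon$, then all small enough $1/\Omega$ and $\tilde\chi$. Each bound may depend on the preceding parameters. The nonlinearity $\kappa$ is not small.

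In this regime the interaction imprints a phase during the first few lifetimes, and the fluid then propagates freely. Define

$$
V(s)=(s^2-\gamma)e^{-s}+\gamma,\qquad p=\frac1{2\kappa t},\qquad \Phi=ps-V(s),
$$

$$
A=\frac{1}{2it}\int_0^\infty\!\left(1-i\kappa s^2e^{-s}\right)G\,e^{i\kappa\Phi}\,ds,\qquad
B=\frac{1}{2(2it)^3}\int_0^\infty\! s^2G\,e^{i\kappa\Phi}\,ds . \tag{9}
$$

We prove in the Methods that, as long as $B\ne0$, the two seeded vortices of the four-component model can be followed continuously, and

$$
\zeta/a^2\;\longrightarrow\;W(t,\kappa)=A/B . \tag{10}
$$

The bright ring of the seed pushes polaritons inwards. Those starting at radius $\sqrt s$ reach the centre when $p=V'(s)$. For $-1<\gamma<2$, the function $V'$ has a unique global maximum $p_c$ at $s_c$, and the first arrivals form a ring caustic at time $t_c$:

$$
s_c=2-\sqrt{2+\gamma},\qquad p_c=2(1-s_c)e^{-s_c},\qquad t_c=\frac1{2\kappa p_c}.
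$$

We also set

$$
S=p_cs_c-V(s_c)=\int_0^{s_c}(p_c-V')\,ds>0,\qquad K=\frac{e^{s_c}}{2(1-s_c)^2}.
$$

*Theorem 2.* Fix $q$ and $-1<\gamma<2$. For all large $\kappa$ outside a discrete set $E$, one has $B\ne0$ on $[0,t_c]$. Moreover:

(a) *Contraction.* For these powers,

$$
W(t_c)=\frac{iK}{\kappa}\left[1+O(\kappa^{-1/3})\right],\qquad \min_{t\le t_c}|W|^{1/2}=O\!\left(\kappa^{-2/3}\ln^{1/6}\kappa\right). \tag{11}
$$

(b) *Critical powers.* The large $\kappa$ for which $A$ vanishes in $[0,t_c]$ form an infinite sequence $\kappa_j$, with

$$
\kappa_{j+1}-\kappa_j\to2\pi/S . \tag{12}
$$

Each has exactly one zero $t_j$ in that interval, and $t_j/t_c\to1$. The fraction of the first $J$ terms that lie in $E$ tends to zero as $J\to\infty$.

(c) *Collisions.* Let $\kappa_j\notin E$ and take any neighbourhood of $(t_j,\kappa_j)$. In the wide-spot regime, this neighbourhood contains a time and a power at which the two seeded vortices of the four-component model coincide in a single zero of charge 2. For Eq. (1) the collision point is locally unique and satisfies the hypotheses of Theorem 1, with $dh/d\kappa\ne0$.

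For $\gamma=0.05$ the closed forms give, at large $\kappa$,

$$
t_c\simeq\frac{1.02}{\kappa},\qquad \frac{d(t_c)}{d(0)}\simeq\frac{2.18}{\sqrt\kappa},\qquad \kappa_{j+1}-\kappa_j\simeq86 .
$$

None of these depends on $q$. By part (c) and Eq. (4), the closest distance in Eq. (1) vanishes as the square root of the detuning from a critical power. The rotation jumps by $\pi$ across that power.

The mechanism is contained in the expression

$$
W=\left(1-\frac\gamma p\right)^2\frac{1+R_A}{1+R_B}\left[1+O(\kappa^{-1})\right],\qquad t\le t_c . \tag{13}
$$

The terms 1 represent the field that started at the centre. The terms $R_A$ and $R_B$ represent the evanescent front of the caustic, in the channels of angular momentum 0 and 2. Both grow and rotate rapidly as $t_c$ approaches, and $R_B$ is larger by a factor of order $\kappa$.

The front therefore takes over the charge-2 channel first, and the pair spirals inwards. Slightly later $|R_A|$ reaches 1, and the cores collide if $R_A=-1$ at that instant. The phase of $R_A$ at that instant advances with power at the rate $S$, which gives Eq. (12).

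## Discussion

Theorem 1 replaces the fitted distance, rotation rate and potential of Ref. [2] by explicit formulas near a collision. Theorem 2 shows that the same model contains a stronger effect than the one reported: two cowinding vortices merge exactly, at a sequence of powers with a computable spacing. The collision time scales as $1/P$ and the effect does not depend on the sign of the pump's radial phase. Both features agree qualitatively with the trends in Ref. [2].

The two theorems have different scopes. Theorem 1 holds for any material parameters, but only near a collision. Theorem 2 is asymptotic, and we have not computed the first critical power or the thresholds of the wide-spot regime. In that regime the collision occurs after many lifetimes, when the emission is weak. The events of Ref. [2] occur during or just after the pulse, so we do not claim that they are the collisions of Theorem 2, and we have not refitted the data.

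Exact coincidence also relies on inversion symmetry. An odd perturbation of the seed of size $\delta$ changes the field by $O(\delta|z|+\delta^2)$, so the cores still come within $O(\delta)$ of each other.

Equation (5) can be tested on existing trajectories. A collision can also be detected without resolving it. If the pair angle has a nonzero net rotation around a closed loop in the time–power plane, then $\zeta$ vanishes inside the loop. A thin defocusing Kerr cell followed by free propagation realizes the limit $\varepsilon\to0$ without loss of signal, and is a natural setting in which to test Eqs. (11) and (12).

## Methods

**Theoretical model.** After the pulse, the exciton fields $\psi_\pm$ and photon fields $\phi_\pm$ obey, in physical units [2],

$$
i\hbar\partial_t\psi_\pm=\Big(-\frac{\hbar^2\nabla^2}{2m_\psi}-\frac{i\hbar}{2\tau_\psi}+g_{11}|\psi_\pm|^2+g_{12}|\psi_\mp|^2\Big)\psi_\pm+\frac{\hbar\Omega_R}{2}\phi_\pm,
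$$

$$
i\hbar\partial_t\phi_\pm=\Big(-\frac{\hbar^2\nabla^2}{2m_\phi}-\frac{i\hbar}{2\tau_\phi}\Big)\phi_\pm+\frac{\hbar\Omega_R}{2}\psi_\pm+\chi(\partial_x\pm i\partial_y)^2\phi_\mp .
$$

Let $2/m=1/m_\phi+1/m_\psi$ and $2/\tau=1/\tau_\phi+1/\tau_\psi$. With a density scale $n_0$ proportional to the power, write

$$
\phi_\pm=\sqrt{n_0/2}\,(\tilde u_\pm+u_\pm)e^{i\Omega_Rt/2},\qquad \psi_\pm=\sqrt{n_0/2}\,(\tilde u_\pm-u_\pm)e^{i\Omega_Rt/2}.
$$

The dimensionless parameters are

$$
\kappa=\frac{g_{11}n_0\tau}{4\hbar},\quad \varepsilon=\frac{\hbar\tau}{mL^2},\quad \eta=\frac{g_{12}}{g_{11}},\quad \Omega=\frac{\Omega_RmL^2}{\hbar},\quad \tilde\chi=\frac{m\chi}{\hbar^2}.
$$

The ratios of the masses and of the lifetimes are held fixed. We idealize the pulse as preparing the state (2) with $\tilde u=0$.

**Derivation of the scattering law.** Define the real-linear map $\mathcal B\zeta=c_2\zeta+c_{-2}\bar\zeta$, and let $\beta=\mathcal B^{-1}c_0$ and $w=-\mathcal B^{-1}f_0$. On $|z|=1$ the quadratic part traces the ellipse $\mathcal B\zeta+c_0$, where $\zeta=z^2$. The hypothesis on it thus means that $\det\mathcal B>0$ and $|\beta|<1$. The equation $f=0$ becomes

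$$
\zeta+\beta|\zeta|+O(|\zeta|^2)=w(t,\kappa). \tag{14}
$$

The remainder has Lipschitz constant $O(|\zeta|)$, so the contraction principle gives a unique small solution.

Since $\dot w\ne0$, the time $t_0$ at which $|w|$ is minimal depends smoothly on $\kappa$. Rotate the axes so that $\dot w(t_0)=iv$. Then $w(t_0)=h$ is real. Put $\beta(t_0)=b+ib'$, $\zeta=|h|Z$ and $t=t_0+|h|T$. Equation (14) reads

$$
Z+(b+ib')|Z|=\mathrm{sgn}\,h+ivT+O(h).
$$

For bounded $T$, the solution $Z$ stays in an annulus. There the left side is smooth with Jacobian at least $1-|\beta|$, and the error is $O(h)$ with its derivatives. The implicit function theorem proves Theorem 1.

Differentiating Eq. (3), with $\varrho=d^2/4$, gives

$$
\dot\theta=\frac{vh}{2\varrho^2\,(1+b\cos2\theta+b'\sin2\theta)},\qquad \dot\varrho=\frac{v\sin2\theta}{1+b\cos2\theta+b'\sin2\theta}. \tag{15}
$$

The angle is monotonic, with the sign of $h$, and runs between the two directions where $\cos2\theta=-b$. Closest approach occurs at $\cos2\theta=\mathrm{sgn}\,h$. This gives Eq. (4).

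Expanding $\varrho=h/(\cos2\theta+b)$ at closest approach gives $\ddot d/d=2\dot\theta^2/(1+\lambda)$. Since $\cos\Delta\theta=-\lambda$, Eq. (5) follows. For $b'=0$, eliminating $\theta$ from Eqs. (3) and (15) gives Eqs. (6) and (7), with $C=\mathrm{sgn}\,h\,\cos2\theta$.

Finally, at a collision Eq. (1) requires $\dot f_0=2ic_0$. If $c_{-2}=0$, this says $iv=-2i\beta$, so $b'=0$ and $b=-v/2$.

**Reduction to two integrals.** We prove Eq. (10) on any compact rectangle $[0,t_1]\times I$ of times and powers on which $B\neq0$. We work in a Sobolev space $H^N$ with $N\ge4$. It is an algebra, so cubic terms are locally Lipschitz, and it controls two derivatives uniformly.

*Step 1: short lifetime.* Let $\mathcal N$ be the cubic term of Eq. (1) without its prefactor. Put $U=e^{t/2\varepsilon}u$ and $Y=e^{-it\nabla^2/2}U$. Then

$$
i\partial_tY=\frac\kappa\varepsilon e^{-t/\varepsilon}\,e^{-it\nabla^2/2}\mathcal N\big(e^{it\nabla^2/2}Y\big).
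$$

Without the two propagators, this equation has the solution

$$
Y^0_\pm=u_\pm(0)\exp\!\Big[-i\kappa(1-e^{-t/\varepsilon})\big(|u_\pm(0)|^2+\eta|u_\mp(0)|^2\big)\Big],
$$

which is bounded in every Sobolev space.

Since $\|(e^{it\nabla^2/2}-1)g\|_{H^N}\le t\|g\|_{H^{N+2}}$, the residual of $Y^0$ is $O(\varepsilon^{-1}te^{-t/\varepsilon})$. Its time integral is $O(\varepsilon)$. The weight of the nonlinearity has integral $\kappa$, independent of $\varepsilon$. Gronwall's inequality gives existence and $\sup_t\|Y-Y^0\|_{H^N}=O(\varepsilon)$.

For $t$ bounded away from 0, the first derivatives of $U$ in $t$ and $\kappa$ also converge. For $t$ this follows from the equation. For $\kappa$, the same Gronwall argument bounds $\partial_\kappa^2Y$ uniformly, and interpolation applies.

*Step 2: large Rabi splitting.* Fix $\varepsilon$. The full model for $\Psi=(u,\tilde u)$ has the form

$$
i\partial_t\Psi=(\Omega\Pi+H+\tilde\chi H')\Psi+\mathcal M(\Psi).
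$$

Here $\Pi$ projects on $\tilde u$, $\mathcal M$ is cubic, and $H,H'$ are second-order operators with constant coefficients. The linear part is self-adjoint plus damping, so its propagator is a contraction on $H^N$ for every $\Omega$ and $\tilde\chi$.

At $\tilde u=0$ and $\tilde\chi=0$, the equation for $u$ is Eq. (1). Take its solution and set

$$
\tilde u=-\Omega^{-1}\Pi\,[H(u,0)+\mathcal M(u,0)].
$$

This satisfies the full system and the initial condition up to $O(\Omega^{-1}+|\tilde\chi|)$. By Gronwall's inequality, the true solution differs from $(u,0)$ by the same order on $[0,t_1]$.

*Step 3: close pair.* We have $|u_+(0)|^2=[s^2-a^2(z^2+\bar z^2)+a^4]e^{-s}$. Up to a constant phase, the limit of $Y_+^0$ is therefore

$$
G\,e^{-i\kappa V}\left[z^2-a^2\left(1-i\kappa s^2e^{-s}\right)+i\kappa a^2e^{-s}z^4\right]+O(a^4).
$$

Apply the propagator $(2\pi it)^{-1}e^{i|z-z'|^2/2t}$. The value at the origin is $-a^2A+O(a^4)$. At $a=0$ the field is $Bz^2+O(|z|^4)$, because the $z^2$ term of the kernel contains the factor $z^2\bar z'^2/[2(2it)^2]$. This gives Eq. (9).

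Both $A$ and $B$ are continuous and equal 1 at $t=0$ for every $\kappa$. The initial layer, in which $1-e^{-t/\varepsilon}$ differs from 1, therefore does not spoil uniform convergence.

*Step 4: locating the zeros.* Let $f$ be the photon field $\phi_+$ with its overall decay, normalization and phase removed. Write $f=f_0+B\zeta+F(\zeta)$. Since $f-Bz^2$ is even, the Lipschitz constant of $F$ on $|z|\le r$ is at most half the supremum of the Hessian of $f-Bz^2$. By Steps 1–3 this is $O(r^2+a^2)+o(1)$, where $o(1)$ is the error from Steps 1 and 2.

For a small fixed $r$, the map $\zeta\mapsto-(f_0+F(\zeta))/B$ is then a contraction of the disc $|\zeta|\le r^2$. Its unique fixed point is continuous in $(t,\kappa)$ and equals $a^2$ at $t=0$. It represents two zeros of charge $+1$ if $f_0\neq0$, and one zero of charge 2 if $f_0=0$. Repeating the estimate with $r=O(a)$ gives $\zeta=a^2W+O(a^4)+o(1)$, which is Eq. (10).

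**The ring caustic.** We have

$$
V'=(\gamma+2s-s^2)e^{-s},\qquad V''=(s^2-4s+2-\gamma)e^{-s}.
$$

So $V'$ rises from $\gamma$ to $p_c>0$ at $s_c$, falls to a negative minimum, and then tends to 0 from below. Also $V'''(s_c)<0$. The interval $t\le t_c$ corresponds to $p\ge p_c$.

Split each integral in Eq. (9), with a smooth cutoff, into a ring part supported near $s_c$ and an endpoint part. On the endpoint part $\Phi'\ge\text{const}\cdot p$. Repeated integration by parts gives, uniformly in $p\geq p_c$,

$$
A_{\rm end}=\frac{p}{p-\gamma}\left[1+O(\kappa^{-1})\right],\qquad B_{\rm end}=\Big(\frac{p}{p-\gamma}\Big)^3\left[1+O(\kappa^{-1})\right].
$$

The term $\kappa s^2e^{-s}$ in $A$ contributes only to the error, because it vanishes to second order at $s=0$. Let $R_A$ and $R_B$ be the ratios of the ring parts to the endpoint parts. This gives Eq. (13). If $p-p_c$ is bounded below by a positive constant, both ratios are $O(\kappa^{-N})$ for every $N$.

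Near $p_c$ we use the uniform expansion at a fold [14], in the form of Theorem 7.7.18 of Ref. [15]. It concerns a smooth real phase with $\Phi'=\Phi''=0$ and $\Phi'''\ne0$ at $(s_c,p_c)$, and a smooth amplitude $g$ supported close to $s_c$. A smooth change of variable brings the phase to the form $\rho(p)+\nu(p)\xi+\xi^3/3$. With $X=\kappa^{2/3}\nu(p)$,

$$
\int g\,e^{i\kappa\Phi}ds\sim e^{i\kappa\rho}\Big[\kappa^{-1/3}\mathrm{Ai}(X)\sum_{n\ge0}\frac{g_n(p)}{\kappa^{n}}+\kappa^{-2/3}\mathrm{Ai}'(X)\sum_{n\ge0}\frac{\tilde g_n(p)}{\kappa^{n}}\Big],
$$

uniformly for $p$ near $p_c$, with smooth coefficients. Matching Taylor series at $(s_c,p_c)$ gives

$$
\rho=S,\quad \rho'=s_c,\quad \nu=0,\quad \nu'=\ell,\quad g_0=2\pi\ell\, g(s_c),\qquad \ell=|V'''(s_c)/2|^{-1/3}.
$$

Hence, for $k=A,B$ and any $N$,

$$
R_k=\kappa^{\alpha_k}e^{i\kappa\rho}\left[P_k\,\mathrm{Ai}(X)+\kappa^{-1/3}Q_k\,\mathrm{Ai}'(X)\right]+O(\kappa^{-N}),\qquad \alpha_A=\tfrac53,\quad\alpha_B=\tfrac83 . \tag{16}
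$$

The functions $P_k$ and $Q_k$ are smooth in $(p,1/\kappa)$. At $(p_c,0)$,

$$
P_A=-2\pi\ell s_c^2e^{-s_c}(p_c-\gamma)G(s_c),\qquad P_B=i\pi\ell s_c^2(p_c-\gamma)^3G(s_c),
$$

and neither vanishes. The second derivatives of the remainder in Eq. (16) are bounded by a fixed power of $\kappa$. Since $N$ is arbitrary, interpolation shows that its first derivatives are also $O(\kappa^{-N})$.

At $t=t_c$ we have $X=0$, and both ratios are large. Equation (13) gives

$$
W=\Big(1-\frac{\gamma}{p_c}\Big)^2\frac{P_A}{\kappa P_B}\left[1+O(\kappa^{-1/3})\right]=\frac{2ie^{-s_c}}{\kappa p_c^2}\left[1+O(\kappa^{-1/3})\right].
$$

This is the first part of Eq. (11).

**Critical powers.** The zeros of $A$ and $B$ are the solutions of $R_A=-1$ and $R_B=-1$. For large $X$, $\mathrm{Ai}(X)\sim e^{-2X^{3/2}/3}/(2\sqrt\pi X^{1/4})$. Both ratios therefore tend to zero for $X\ge(6\ln\kappa)^{2/3}$, and it suffices to study the window $0\le X\le(6\ln\kappa)^{2/3}$.

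In this window $\mathrm{Ai}(X)\ge\kappa^{-5}$, so the remainder in Eq. (16) is negligible. The function $\Lambda=\mathrm{Ai}'/\mathrm{Ai}$ is negative and of order $(1+X)^{1/2}$, and $\Lambda'=X-\Lambda^2$ is bounded. Thus

$$
\ln R_k\equiv M_k+i\Theta_k=\alpha_k\ln\kappa+\ln\mathrm{Ai}(X)+i\kappa\rho(p)+\mathcal L_k,
$$

where $\mathcal L_k=\ln(P_k+\kappa^{-1/3}Q_k\Lambda)$ up to negligible terms. It satisfies $\mathcal L_k=O(1)$, $\partial_p\mathcal L_k=O(\kappa^{1/3})$ and $\partial_\kappa\mathcal L_k=O(\kappa^{-1})$. Consequently

$$
\begin{aligned}
\partial_pM_k&=\kappa^{2/3}\nu'\Lambda+O(\kappa^{1/3}), & \partial_\kappa M_k&=\frac{2X\Lambda}{3\kappa}+O(\kappa^{-1}),\\
\partial_p\Theta_k&=\kappa\rho'+O(\kappa^{1/3}), & \partial_\kappa\Theta_k&=\rho+O(\kappa^{-1}).
\end{aligned} \tag{17}
$$

So $M_k$ decreases strictly across the window, from positive to negative values. It vanishes on a single smooth curve $p=p_k(\kappa)$, where

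$$
p_k-p_c=\frac1\ell\Big(\frac{3\alpha_k\ln\kappa}{2\kappa}\Big)^{2/3}[1+o(1)]. \tag{18}
$$

On this curve $X\to\infty$, and Eq. (17) gives

$$
\frac{dp_k}{d\kappa}=-\frac{\partial_\kappa M_k}{\partial_pM_k}=-\frac{2(p_k-p_c)}{3\kappa}[1+o(1)].
$$

Let $\vartheta_k(\kappa)=\Theta_k(p_k(\kappa),\kappa)$. Using $\rho(p_k)=S+s_c(p_k-p_c)[1+o(1)]$, we obtain

$$
\frac{d\vartheta_k}{d\kappa}=S+\frac{s_c}{3}(p_k-p_c)[1+o(1)]. \tag{19}
$$

The equation $R_k=-1$ holds exactly when $p=p_k$ and $\vartheta_k$ is an odd multiple of $\pi$. For $k=B$ these powers form the discrete set $E$. For $k=A$ they form the sequence $\kappa_j$. Equation (19) gives the spacing (12), and Eq. (18) gives $t_j/t_c\to1$. Each zero is nondegenerate, because the Jacobian of $(M_A,\Theta_A)$ with respect to $(p,\kappa)$ equals $\partial_pM_A\cdot d\vartheta_A/d\kappa\ne0$.

If $\kappa_j\in E$, then $\vartheta_B-\vartheta_A$ is a multiple of $2\pi$ at $\kappa_j$. Since $\alpha_B>\alpha_A$, Eqs. (18) and (19) show that this difference is strictly increasing and grows as $\kappa^{1/3}\ln^{2/3}\kappa$. At most $O(J^{1/3}\ln^{2/3}J)$ of the first $J$ critical powers therefore lie in $E$. This proves part (b).

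For any large $\kappa$, Eq. (17) shows that $\Theta_A$ passes through an odd multiple of $\pi$ within a distance $O(1/\kappa)$ of $p_A$. At that point $|1+R_A|=O(\kappa^{-1/3}\ln^{1/3}\kappa)$, while $|R_B|$ is of order $\kappa$. Equation (13) then gives the second part of Eq. (11), completing part (a).

**Collisions in the full model.** Let $\kappa_j\notin E$. Choose $t_1$ slightly above $t_j$ and a short interval $I$ around $\kappa_j$, so that $B\ne0$ on $[0,t_1]\times I$. By Eq. (10), the seeded pair is tracked throughout this rectangle and $\zeta/a^2\to W$ uniformly.

The zero of $W$ at $(t_j,\kappa_j)$ is nondegenerate, so $W$ has winding number $\pm1$ on a small circle around it. In the wide-spot regime $\zeta$ has the same winding number, and it must vanish inside the circle. By Step 4, the photon field then has a single zero of charge 2 at the centre.

For Eq. (1), Steps 1 and 3 give $-f_0/a^2\to A$ together with first derivatives in $(t,\kappa)$. The zero of $f_0$ is thus locally unique and nondegenerate. This means $\partial_tf_0\ne0$ and $dh/d\kappa\ne0$. The quadratic part of $f$ is close to $Bz^2$, so Theorem 1 applies. This proves part (c).
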